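# Unknotting positive braid diagrams with the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kegel, Lewark, Manikandan, Misev, Mousseau and Silvero proved that every closed positive braid diagram of a knot of genus $g$ contains $g$ crossings whose change gives the unknot. We give a short direct proof. The crossings are the zeros of $n-1$ real functions, where $n$ is the number of strands. Each function starts negative and ends positive, and one changes the crossings at which it is falling. The proof needs no induction, case distinction or diagram moves.

## 1. Introduction

The subject of this note is the main theorem of [K+].

**Theorem** ([K+, Theorem 1.2]). *Let $D$ be a knot diagram arising as the closure of a positive braid, and let $g$ be the 3-genus of the knot it represents. Then there is a set of $g$ crossings of $D$ such that changing them produces a diagram of the unknot.*

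The other three theorems in the introduction of [K+] concern two particular fibered positive knots, and are not treated here.

If $D$ has $n$ strands and $c$ crossings, the genus is given by the classical formula

$$2g=c-n+1. \tag{1}$$

It follows from Stallings' theorem that Seifert's algorithm applied to $D$ gives a fiber surface [S]. Both earlier proofs described below use (1), and so does ours. It serves only to identify the number $(c-n+1)/2$ as the genus. A standard proof is included in the appendix.

### Previous results

Rudolph [R1] proved that the unknotting number $u$ of a positive braid knot is at most $g$. He later deduced $u=g$ from the work of Kronheimer and Mrowka [R2]. The upper bound also follows from the trefoil plumbings of Baader and Dehornoy [BD], and from the inequality $2u\le c-n+m$ of Boileau and Weber [BW] for closed braids with $m$ components. (I quote [BW] from later accounts and have not examined its proof.) These are statements about the knot, whereas the Theorem requires all the changes to be made in the given diagram. I know of two proofs of the Theorem.

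* **Kegel et al.** [K+, §2] induct on the number of crossings. They take an arc that leaves the outermost Seifert circle and returns to it, and distinguish whether or not it crosses itself. In each case they change crossings, remove an arc or a loop by an isotopy, recompute the genus, and carry the later crossing changes back to the original diagram.

* **Davis and Meier** [DM, §2], extending a result of Ozawa on torus knots [O], start at an extreme strand and change each crossing that is first met as an underpass. They show that the unchanged crossings outnumber the changed ones by $n-1$. This is again an induction with two cases. If there is a bigon, they smooth an innermost one. Otherwise they resolve a suitable crossing and delete a strand. In each case they track the effect on the order of traversal.

### What is new

We change the same crossings as Davis and Meier, and the reason that this gives the unknot is classical. The new part is the count, which is where the work lies in both earlier proofs. We sort the crossings by their *lag*, the number of turns around the braid axis between the first and the second visit. The intermediate value theorem then gives a statement sharper than the total count:

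> For each $k=1,\dots,n-1$, the first visits to the crossings of lag $k$ alternate over, under, …, over, beginning and ending with an overpass.

Comparing a function with its translate is the device of Lévy's chord theorem [L]. The resulting signed count of double points can also be viewed as an instance of Whitney's formula [W], which Burman and Polyak [BP] refined by homotopy classes of loops. None of these results is used below.

## 2. The proof

**Notation.** The diagram $D$ runs $n$ times around the origin of $\mathbb C$, transversally to the rays from the origin. Orient it counterclockwise and parametrize it by angle:

$$\gamma(t)=r(t)\,e^{2\pi i t},\qquad 0\le t\le n,$$

with $r$ smooth and positive. After a rotation, the positive real axis contains no crossing. We start at the innermost point of $D$ on this axis, so that

$$r(0)=r(n)<r(k)\qquad\text{for } k=1,\dots,n-1. \tag{2}$$

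The velocity of $\gamma$ has radial component $r'$ and angular component $2\pi r$. The two branches at a crossing are transverse, so they have different values of $r'$. Positivity of the crossing says that **the branch with the larger $r'$ is on top**.

**Proof of the Theorem.** Walk along $\gamma$ from $t=0$ to $t=n$. Call a crossing *bad* if it is first met as an underpass.

*Step 1: there are exactly $g$ bad crossings.* The two visits to a crossing occur at the same angle and the same radius. They therefore occur at times $t$ and $t+k$, where $k\in\{1,\dots,n-1\}$ and $r(t)=r(t+k)$. So the crossings of lag $k$ correspond bijectively to the zeros of

$$f_k(t)=r(t)-r(t+k),\qquad 0\le t\le n-k .$$

At a zero, $f_k'(t)=r'(t)-r'(t+k)$ is nonzero. By positivity, the crossing is bad exactly when $f_k'(t)<0$. By (2),

$$f_k(0)=r(0)-r(k)<0,\qquad f_k(n-k)=r(n-k)-r(n)>0 .$$

Hence the zeros of $f_k$ are alternately rising and falling, and the first and the last are rising. If $b_k$ of them are falling, there are $2b_k+1$ in all. Summing over $k$ gives

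$$c=2(b_1+\dots+b_{n-1})+(n-1).$$

So the number of bad crossings is $(c-n+1)/2$, which is $g$ by (1).

*Step 2: changing the bad crossings gives the unknot.* After the changes, the earlier branch is on top at every crossing. The new diagram therefore represents the knot in $\mathbb C\times\mathbb R$ formed by the descending arc $(\gamma(t),-t)$, $0\le t\le n$, and the vertical segment joining its ends. Consider the horizontal segments from $(\gamma(0),-t)$ to $(\gamma(t),-t)$. They lie at different heights, and they shrink to a point only for $t=0$ and $t=n$, since $\gamma(0)$ is not a crossing. So they sweep out an embedded disc bounded by the knot. $\blacksquare$

## 3. An example, and the case of links

**Example.** Take $(\sigma_1\sigma_2)^4$, whose closure is the torus knot $T(3,4)$ of genus $3$. Number the strand positions from the inside out, and number the eight crossings in the order of the letters. Starting in position 1 at the beginning of the word, the first visits are as follows.

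| Lag | Crossings in order of first visit |
|---|---|
| 1 | 2 (over), **5 (under)**, 8 (over), **3 (under)**, 6 (over) |
| 2 | 1 (over), **4 (under)**, 7 (over) |

Changing crossings 3, 4 and 5 gives

$$\sigma_1\sigma_2\,(\sigma_1\sigma_2\sigma_1)^{-1}\,(\sigma_2\sigma_1\sigma_2)=\sigma_1\sigma_2,$$

whose closure is the unknot.

The proof also realizes the Boileau–Weber bound inside any closed positive braid diagram of a link.

**Corollary.** *A closed positive braid diagram with $n$ strands, $c$ crossings and $m$ components contains $(c-n+m)/2$ crossings whose change gives the trivial link.*

*Proof.* Let the $i$-th component have $n_i$ strands and $c_{ii}$ self-crossings. On its own it is a closed positive braid diagram, so Section 2 unknots it by $(c_{ii}-n_i+1)/2$ changes.

For $i<j$, let components $i$ and $j$ cross $c_{ij}$ times. Change those crossings at which $i$ passes under $j$. Since all crossings are positive, their number is the linking number, $c_{ij}/2$.

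The components are now unknots stacked one above another, and the number of changes is

$$\sum_i\frac{c_{ii}-n_i+1}{2}+\sum_{i<j}\frac{c_{ij}}2=\frac{c-n+m}{2}.\qquad\blacksquare$$

## Appendix: the classical genus formula

We recall a standard proof of (1). Seifert's algorithm gives a surface $F$ made of $n$ horizontal discs at heights $1,\dots,n$ and $c$ half-twisted bands, each joining two consecutive discs. Since $\chi(F)=n-c$, its genus is $h=(c-n+1)/2$. Hence $g\le h$.

Let $F_i$ consist of discs $i$ and $i+1$ and the bands between them. These pieces are glued along discs, so $H_1(F)=\bigoplus_i H_1(F_i)$. Each $F_i$ is the standard surface of a positive two-strand torus link. In the basis of loops through consecutive bands, its Seifert matrix is bidiagonal with $-1$ on the diagonal.

For $j>i$, push a loop in $F_j$ off $F$ to the side that is upward on the discs. A horizontal plane then separates it from $F_i$, so it links no loop in $F_i$. Thus the Seifert matrix $V$ of $F$ is block triangular, and $\det V=\pm1$.

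The Alexander polynomial $\det(V-xV^{\top})$ therefore has breadth $2h$. Computing it from a surface of minimal genus shows that its breadth is at most $2g$. So $g=h$. $\blacksquare$
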